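\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\pr}{\partial}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The third $R$-matrix hierarchy on time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Of the three $R$-matrix hierarchies of pseudo-differential operators, only
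those of KP and mKP type have been carried over to time scales. The third one,
of Harry Dym type, is constructed here, together with its finite-field
restrictions, by letting the points of the time scale move. It is then proved
that the motion cannot be avoided. If two evolution systems of orders
$2\leqslant n<m$, the first of them nondegenerate, have commuting difference
schemes on a fixed lattice, then the leading matrix of the second has
eigenvalues independent of the fields. The number of fields is arbitrary, the
schemes may be implicit, and no Lax pair is assumed. This excludes fixed
lattices for the third hierarchy, for Lax operators of every order.
\end{abstract}

\section{Introduction}

Field, lattice and $q$-deformed soliton systems can be treated together by
letting the space variable run over a time scale, that is, over a closed subset
of the real line. The Gelfand--Dickey construction was brought to this setting
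in \cite{GGS}. B\l aszak, Silindir and Szablikowski \cite{BSS} then applied the
classical $R$-matrix formalism \cite{STS} to $\delta$-differential operators on
a regular time scale. They obtained the commuting hierarchies
\begin{equation}\label{lax}
 L_{t_n}=\big[(L^{n/N})_{\geqslant k},L\big],\qquad k=0,1,
\end{equation}
their finite-field restrictions, and the constraints between the fields.
Bi-Hamiltonian structures were added in \cite{SBS}. On the real line
\eqref{lax} is also a commuting hierarchy for $k=2$, and this one contains the
Harry Dym equation \cite{KO}. As pointed out in \cite{BSS}, this case is lost on
time scales, because the operators of order less than two do not form a Lie
subalgebra. We know of no later work that restores it.

Our aim is to settle the missing case. We show that the projection onto orders
$\geqslant2$ is a dynamical $R$-matrix whose dynamical variable is the time scale
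itself. It generates a commuting hierarchy that coincides with the one of
\cite{KO} on intervals, while the isolated points move (Theorems \ref{main} and
\ref{finite}). We then show that no construction of difference type can keep
these points at rest. This follows from a rigidity theorem for arbitrary
commuting lattice systems (Theorem \ref{rigid}), whose proof is the larger part of
the work.

Several ideas come from earlier papers. On the real line the Dym hierarchy arises
from the mKP hierarchy by taking an eigenfunction as the new space variable
\cite{OR}; see \cite{PZ} for a recent account. Our construction is the time scale
version of this reciprocal link. Moving-mesh discretizations of individual
equations, the Dym equation among them, were found by Feng, Inoguchi, Kajiwara,
Maruno and Ohta \cite{F1,F2}. Their semi-discrete Dym equation is one flow of our
hierarchy. Lie algebroids are the usual setting for dynamical $r$-matrices
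\cite{LX}. The trace argument in Lemma \ref{cons} is modelled on the canonical
densities of the symmetry approach \cite{MSS}. The lattice forms of that approach
\cite{Adler,MNW} test a given lattice equation, whereas Theorem \ref{rigid} is a
condition on the continuous system and applies to all of its schemes at once.

The material is arranged as follows. The second section recalls what is needed
from \cite{BSS}. The third section contains the $R$-matrix, the hierarchy and its
restrictions. The fourth treats fixed time scales, and the last gives three
examples. As in \cite{BSS}, flows are understood as vector fields. We do not
discuss existence of solutions, recursion operators or Hamiltonian structures.

\section{Preliminaries}

We refer to \cite{BP} for calculus on time scales. Let $\T$ be a regular time
scale, so that the forward jump $\sigma$ is a bijection and each point is either
dense or isolated. Write $Ef=f\circ\sigma$, let $\mu$ be the graininess, and let
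$\Delta$ be the delta derivative. Then
\[
 E=1+\mu\Delta,\qquad \Delta(fg)=\Delta(f)g+E(f)\Delta g .
\]

The operator calculus of \cite{BSS} needs an algebra $\A$ of $\Delta$-smooth
functions that is stable under $\Delta$ and $E^{\pm1}$. We also assume that $\A$
contains the coordinate and is stable under composition with smooth functions. If
$\sigma$ extends to a diffeomorphism of $\mathbb R$, the restrictions of smooth
functions form such an algebra, because $\Delta f(y)=\int_0^1f'(y+s\mu(y))\,ds$.
This covers $\mathbb R$, $h\mathbb Z$ and $\mathbb K_q=q^{\mathbb Z}\cup\{0\}$.

Let $\G$ be the algebra of series $a=\sum_{i\leqslant i_0}a_i\delta^i$, $a_i\in\A$,
with $\delta f=\Delta f+E(f)\delta$. The projections onto $\G_{\geqslant k}$ and
$\G_{<k}$ are written $P_{\geqslant k}a=a_{\geqslant k}$ and $P_{<k}a=a_{<k}$. The
shift operator is $\e=1+\mu\delta$. For $A=\sum a_i\delta^i\in\G_{\geqslant0}$ put
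\[
 A(f)=\sum a_i\Delta^if,\qquad A^\dagger(f)=\sum(-\Delta E^{-1})^i(a_if).
\]
The commutation rule gives
\begin{equation}\label{div}
 Af-A(f)\in\G_{\geqslant0}\,\delta,\qquad fA-A^\dagger(f)\in\delta\,\G_{\geqslant0}.
\end{equation}

\begin{proposition}[\cite{BSS}]\label{known}
The map $R_1=P_{\geqslant1}-\frac12$ is a classical $R$-matrix, with Lie bracket
\[
 [a,b]_1=[R_1a,b]+[a,R_1b]=[a_{\geqslant1},b_{\geqslant1}]-[a_{<1},b_{<1}].
\]
For $M\in\G$ of order one and $A_n=(M^n)_{\geqslant1}$, the flows $M_{t_n}=[A_n,M]$
commute, and
\begin{equation}\label{zc}
 (A_n)_{t_m}-(A_m)_{t_n}+[A_n,A_m]=0 .
\end{equation}
\end{proposition}

The obstacle for $k=2$ is the last term in
\begin{equation}\label{defect}
 [f\delta,g\delta]=(f\Delta g-g\Delta f)(\delta+\mu\delta^2).
\end{equation}

\section{Algebra of $\delta$-differential operators on moving time scales}

\subsection{Basic notions}

Fix a regular time scale $\T_0$ with coordinate $y$ and with
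$\mu_0,\Delta_0,\delta_0,\A$ as above. Its points serve as labels.

\begin{definition}
A position is a function $x\in\A$ with $\Delta_0x>0$ and closed image.
\end{definition}

A position is increasing. It maps $\T_0$ onto a regular time scale $\T=x(\T_0)$ and
preserves jumps. Identifying functions on $\T$ and on $\T_0$, we have
\begin{equation}\label{chain}
 \mu=\mu_0\Delta_0x,\qquad \Delta=(\Delta_0x)^{-1}\Delta_0,\qquad
 \delta=(\Delta_0x)^{-1}\delta_0 .
\end{equation}
From now on coefficients and projections refer to $\delta$.

By \eqref{chain}, the algebra $\G$, the order of an operator, and the subalgebras
$\G_{\geqslant0}$ and $\G_{\geqslant1}=\G_{\geqslant0}\delta$ do not depend on $x$.
Neither do $P_{\geqslant0}$ and $P_{\geqslant1}$. In contrast, $\Delta x=1$ gives
$\G_{\geqslant2}=\{A\in\G_{\geqslant0}:A(1)=A(x)=0\}$, which does depend on $x$. If
$v(a)$ denotes the coefficient of $\delta$ in $a$, then
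\begin{equation}\label{v}
 v(a)=a_{\geqslant1}(x),\qquad a_{\geqslant2}=a_{\geqslant1}-v(a)\delta .
\end{equation}

Let the points move with velocity $w$, and let $\pr_w$ be the derivative along this
motion at a fixed label. From \eqref{chain},
\begin{equation}\label{var}
 \pr_w\mu=\mu\Delta w,\qquad \pr_w\delta=-\Delta(w)\,\delta .
\end{equation}
We define the derivative at a fixed place by
\[
 \D_wa=\pr_wa-[w\delta,a].
\]
It is a derivation, and \eqref{defect} and \eqref{var} give
$\D_w\delta=\mu\Delta(w)\delta^2$. Inside an interval of $\T$ we therefore have
\begin{equation}\label{euler}
 \D_w\sum_ia_i\pr_x^i=\sum_i(\pr_wa_i-w\,\pr_xa_i)\,\pr_x^i ,
\end{equation}
which is differentiation of the coefficients at fixed $x$.

\subsection{Dynamical $R$-matrix}

Let $\tilde\G$ consist of the operators depending locally on the position. This
means that each coefficient is built from $x$ and fixed elements of $\A$ by finitely
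many sums, products, applications of $\Delta_0$ and $E^{\pm1}$, and compositions with
smooth functions.

\begin{theorem}\label{main}
Let $R=\frac12(P_{\geqslant2}-P_{<2})$.
\begin{itemize}
\item[(i)] The formula
\[
 \lb a,b\rb=[Ra,b]+[a,Rb]-\D_{v(a)}b+\D_{v(b)}a
\]
defines a Lie bracket on $\tilde\G$.
\item[(ii)] Let $M=\sum_{i\leqslant1}m_i\delta^i$ and $v_n=v(M^n)$. The equations
\begin{equation}\label{hier}
 x_{t_n}=v_n,\qquad
 M_{t_n}-[v_n\delta,M]=\big[(M^n)_{\geqslant2},M\big],\qquad n\geqslant1,
\end{equation}
define pairwise commuting vector fields on the pairs $(x,M)$. Their components
$x_{t_n}$ and $(m_i)_{t_n}$ are polynomials in the $m_j$ and their images under
$\Delta$ and $E^{\pm1}$.
\item[(iii)] Inside an interval of $\T$, equation \eqref{hier} is the hierarchy
\eqref{lax} with $k=2$, time derivatives being taken at fixed $x$. If
$\T=\mathbb R$ and the coefficients of $a,b$ are fixed functions of $x$, then
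$\lb a,b\rb$ is the usual $R$-bracket for $k=2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{v}, $Ra=R_1a-v(a)\delta$. With $X_a=-\pr_{v(a)}$ we obtain
\[
 \lb a,b\rb=[a,b]_1+X_ab-X_ba .
\]
The operation $[\cdot,\cdot]_1$ does not depend on $x$, so every $X_a$ is a
derivation of it. Since $X_ax=-a_{\geqslant1}(x)$, we also have
\[
 [X_a,X_b]x=-\big([a_{\geqslant1},b_{\geqslant1}]+(X_ab-X_ba)_{\geqslant1}\big)(x)
 =X_{\lb a,b\rb}x .
\]
Hence
\begin{align*}
 \lb\lb a,b\rb,c\rb={}&[[a,b]_1,c]_1
 +\big([X_ab-X_ba,c]_1-[X_ca,b]_1-[a,X_cb]_1\big)\\
 &+\big([X_a,X_b]c-X_cX_ab+X_cX_ba\big).
\end{align*}
The cyclic sum of the first term vanishes by Proposition \ref{known}. The cyclic sum
of each parenthesis cancels term by term.

(ii) By \eqref{v}, system \eqref{hier} is equivalent to
\begin{equation}\label{lagr}
 x_{t_n}=A_n(x),\qquad M_{t_n}=[A_n,M],
\end{equation}
where $A_n=(M^n)_{\geqslant1}$ does not depend on $x$. The flows commute on $M$ by
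Proposition \ref{known}. They commute on $x$ by \eqref{zc}, because
\[
 (x_{t_n})_{t_m}-(x_{t_m})_{t_n}=\big((A_n)_{t_m}-(A_m)_{t_n}+[A_n,A_m]\big)(x).
\]
The operator $[A_n,M]=[M,(M^n)_{<1}]$ has order at most one. By \eqref{var}, so does
$\sum m_i(\delta^i)_{t_n}$. The difference of the two is
$\sum(m_i)_{t_n}\delta^i$, and its coefficients have the stated form.

(iii) This follows from \eqref{euler}.
\end{proof}

For $\T_0=h\mathbb Z$ and smooth data, $\Delta\to\pr_x$ and $E\to1$ as $h\to0$. By
(ii) and (iii), the continuous limit of \eqref{hier} is then the $k=2$ hierarchy.

\subsection{Finite-field restrictions and constraints}

The power $L=M^N$ obeys $L_{t_n}=[A_n,L]$. As in \cite{BSS}, for $N\geqslant2$ we
regard $L$ as given together with its root $M$. Consider
\begin{equation}\label{L}
 L=u_N\delta^N+\dots+u_1\delta+u_0+\delta^{-1}u_{-1}+\delta^{-2}u_{-2}
 +\sum_s\psi_s\delta^{-1}\varphi_s ,
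\end{equation}
where the last sum is finite and may be absent.

\begin{theorem}\label{finite}
The flows \eqref{hier} preserve the form \eqref{L}. Without the last sum, they also
preserve each restriction $u_i=0$ for $i<l$, where $-1\leqslant l\leqslant\min(2,N)$.
The function $c$ on $\T_0$ defined by
\begin{equation}\label{con}
 \sum_{i=-2}^N(-\mu)^{N-i}u_i+(-\mu)^{N+1}\sum_s\psi_s\varphi_s=c\,(\Delta_0x)^N
\end{equation}
is independent of all the times.
\end{theorem}

\begin{proof}
From $\delta x=1+E(x)\delta$ we get $\delta^{-2}=x\delta^{-1}-\delta^{-1}E(x)$. Thus
\[
 \delta^{-1}u_{-1}+\delta^{-2}u_{-2}=\delta_0^{-1}\alpha+x\delta_0^{-1}\beta,\qquad
 \alpha=(u_{-1}-u_{-2}Ex)\Delta_0x,\quad\beta=u_{-2}\Delta_0x ,
\]
and $L_{<0}$ is a sum of terms $\psi\delta_0^{-1}\varphi$. Applying \eqref{div} on
$\T_0$ gives
\[
 [A_n,\psi\delta_0^{-1}\varphi]_{<0}
 =A_n(\psi)\delta_0^{-1}\varphi-\psi\delta_0^{-1}A_n^\dagger(\varphi).
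\]
So the negative part of the Lax equation is satisfied by $\psi_{t_n}=A_n(\psi)$ and
$\varphi_{t_n}=-A_n^\dagger(\varphi)$. The first equation holds for $\psi=1$, and it
holds for $\psi=x$ by \eqref{lagr}. The operator $[A_n,L]=[L,(M^n)_{<1}]$ has order
at most $N$, so the nonnegative part determines the evolution of $u_0,\dots,u_N$.

The conditions $\beta=0$ and $\alpha=\beta=0$ are preserved, which settles $l=-1,0$.
If $L\in\G_{\geqslant0}$, then $L(f)_{t_n}=A_n(L(f))$ for $f=1$ and $f=x$. Since
$L(1)=u_0$ and $L(x)=u_0x+u_1$, this settles $l=1,2$.

For \eqref{con} we use the substitution $\delta=-1/\mu$ of \cite{BSS}. On a
$\sigma$-orbit of isolated points, $\delta_0=\mu_0^{-1}(\e-1)$ is also invertible as a
power series in $\e$. The equations for the fields were obtained using only
$\delta_0\delta_0^{-1}=\delta_0^{-1}\delta_0=1$, so the Lax equation holds for this
expansion too. Taking the constant term is a homomorphism into a commutative algebra,
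and it sends $\delta$ to $-1/\mu$. The constant term of $L$ is therefore conserved,
and it equals $c/(-\mu_0)^N$.

At a dense point, $c$ equals the leading coefficient $\ell$ of $L$ with respect to
$\delta_0$. From $L_{t_n}=[L,(M^n)_{<1}]$ we find $\ell_{t_n}=\ell\,(E^N-1)\gamma$,
where $\gamma$ is the leading coefficient of $(M^n)_{<1}$, of order zero. This
vanishes at dense points.
\end{proof}

At an isolated point $\Delta_0x=\mu/\mu_0$, so \eqref{con} is an algebraic equation
for $\mu$. For $k=0,1$ the constraint eliminates one of the fields. For $k=2$ it
ties the graininess to the fields.

\section{Obstruction on fixed time scales}

\subsection{Basic notions}

A short argument already shows that no choice of $R$ helps on $h\mathbb Z$. On the
real line the second flow of $L=u\pr_x$ with $k=2$ is $u_t=u^2u_{xx}$.

\begin{proposition}
Let $u>0$ be smooth, nonconstant and of period one, and let $L=u\delta$ on
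$h\mathbb Z$ with $1/h\in\mathbb N$. Suppose that $B_h\in\G$ has coefficients of period
one and that $[B_h,L]=\kappa_h\delta+\text{lower terms}$. Then $\kappa_h$ does not
converge uniformly to $u^2u_{xx}$ as $h\to0$.
\end{proposition}

\begin{proof}
Expand operators in decreasing powers of $\e$. The sum over a period of the coefficient
of $\e^0$ vanishes on commutators. For $[B_h,L]L^{-1}=[B_hL^{-1},L]$ this gives
$\sum\kappa_h/u=0$. On the other hand $\int_0^1uu_{xx}\,dx=-\int_0^1u_x^2\,dx<0$.
\end{proof}

One could still try another Lax operator, another algebra, or no Lax pair at all. To
exclude this we consider general difference schemes on the fixed time scales
$\{\chi(jh):j\in\mathbb Z\}$, where $\chi$ is analytic and $\chi'>0$. The choices
$\chi(y)=y$ and $\chi(y)=e^y$ give $h\mathbb Z$ and the isolated points of
$\mathbb K_q$. We use $y$ as the space variable, so that $E=e^{h\pr_y}$. All
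considerations are local.

Give the fields $u^1,\dots,u^r$ integer weights $d_i\geqslant0$, and let
$I=\{i:d_i=0\}$. The derivative $u^i_l=\pr_y^lu^i$ has weight $d_i+l$. A differential
polynomial is a polynomial in the variables of positive weight, with coefficients
analytic in $y$ and in the $u^i$, $i\in I$.

A system $u_t=K$ has \emph{order} $n$ if every term of $K^i$ has weight at most
$n+d_i$. Its \emph{leading matrix} $a$ has as entry $a^i_j$ the coefficient of
$u^j_{n+d_i-d_j}$ in $K^i$, taken to be zero if the lower index is negative. The system
is \emph{nondegenerate} if the rows of $a$ with $i\in I$ are linearly independent at
generic points. When all weights are zero, $a$ is the usual separant.

Put $U^i=h^{d_i}u^i$ and consider lattice equations
\begin{equation}\label{scheme}
 h^nU_t=f(h,y;E^lU,E^lV),\qquad 0=\phi(h,y;E^lU,E^lV),
\end{equation}
where $l$ runs over a finite set of integers. The functions $f$ and $\phi$ are analytic
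near $h=0$ and near a constant state with $U^i=0$ for $i\notin I$. At this state
$\phi=0$ and the matrix $\sum_l\pr\phi/\pr(E^lV)$ is invertible. The auxiliary unknowns
$V$ may be absent. They allow for operators such as $(1+E+\dots+E^{N-1})^{-1}$, which
come with fractional powers.

Expanding $E$ and solving for $V$ order by order in $h$ turns \eqref{scheme} into its
\emph{modified equation}
\begin{equation}\label{mod}
 u^i_t=\sum_{p\geqslant0}h^{p-n-d_i}f^i_p ,
\end{equation}
where $f^i_p$ is a differential polynomial of weight at most $p$.

\begin{definition}\label{defscheme}
System \eqref{scheme} is a scheme for the system $u_t=K$ of order $n$ if \eqref{mod}
reads $u_t=c(h,y)u_1+K+O(h)$, with a scalar $c$ polynomial in $h^{-1}$. Two schemes
commute if their modified equations commute.
\end{definition}

The term $cu_1$ permits a fast change of frame, such as the one in the limit from the
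Volterra lattice to KdV. Explicit schemes that commute as lattice vector fields commute
in the sense of this definition.

\subsection{Rigidity of the dispersion relation}

\begin{theorem}\label{rigid}
Let $u_t=K$ and $u_s=\tilde K$ be systems of orders $2\leqslant n<m$ with leading
matrices $a$ and $b$, and let the first be nondegenerate. If they have commuting
schemes, then the characteristic polynomial of $b$ does not depend on the fields.
\end{theorem}

For a scalar hierarchy the theorem says that the separant cannot depend on $u$. We
prepare the proof by passing to symbols, and then prove three lemmas.

Fix a generic $y$. Let $F^i$ be the sum over $p$ of the parts of $f^i_p$ of weight
exactly $p$, and define $G^i$ in the same way from the second scheme. An explicit factor
$h$, or a $y$-derivative of a coefficient, costs a power of $h$ without adding weight.
Consequently $F$ is the expansion of \eqref{scheme} with unit step and with the first two
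arguments of $f$ and $\phi$ frozen at $(0,y)$. For the same reason, the part of top weight
in the commutator of the modified equations is the commutator of the autonomous fields $F$
and $G$. So $F$ and $G$ commute.

By Definition \ref{defscheme},
\[
 F=cu_1+\bar F,\qquad G=Cu_1+\bar G ,
\]
with constants $c$ and $C$. All terms of $\bar F^i$ have weight at least $n+d_i$. The terms
of this weight are those of $K^i$, and from now on $K^i$ denotes their sum. The same holds
for $\bar G$, $m$ and $\tilde K$. The fields $\bar F$ and $\bar G$ commute, and their
evolutionary derivations $\pr_{\bar F}$ and $\pr_{\bar G}$ raise weights by at least $n$
and $m$.

Let $D$ be the total derivative. The linearization of $F$ has the symbol
$\hat F^i_j=\sum_l\zeta^l\,\pr F^i/\pr u^j_l$. We grade symbols by the weight of their
coefficients. They compose by the associative product
\[
 S\star S'=\sum_{l\geqslant0}\frac1{l!}\,\pr_\zeta^lS\,D^lS',
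\]
and a symbol is invertible whenever its part of weight zero is.

The shift has the symbol $z=e^\zeta$. Linearizing the frozen scheme gives
$\hat F=\hat f_U-\hat f_V\star\hat\phi_V^{-1}\star\hat\phi_U$, where
$\hat f_U=\sum_lz^l\,\pr f/\pr(E^lU)$ and so on. Hence every homogeneous part of $\hat F$
and $\hat G$ is rational in $z$ and regular at $z=1$. Put $\Phi=\hat F-c\zeta$ and
$\Gamma=\hat G-C\zeta$. Linearizing the commutation of $\bar F$ and $\bar G$ gives
\begin{equation}\label{lin}
 \pr_{\bar F}\Gamma-\pr_{\bar G}\Phi=[\Phi,\Gamma]_\star .
\end{equation}
Since $e^\zeta$ is transcendental, this is an identity between rational functions of
independent variables $z$ and $\zeta$.

Let $\Omega(z)$ be the part of $\hat G$ of weight zero. It is the dispersion matrix of the
second scheme at a constant state. With $Z=\operatorname{diag}(\zeta^{d_i})$, the weights
of $\bar G$ give
\begin{equation}\label{small}
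 Z^{-1}(\Omega-C\zeta)Z=\zeta^m\big(b+O(\zeta)\big).
\end{equation}
We shall prove that the whole curve $\det(\eta-\Omega(z))=0$ is independent of the fields.

Let $\F$ be an algebraic closure of the field of meromorphic germs in the $u^i$, $i\in I$.
Let $\K$ be the splitting field of $\det(\eta-\Omega)$ over $\F(z)$. It is the function
field of a smooth projective curve over $\F$. The derivations $\pr_i=\pr/\pr u^i$,
$i\in I$, and $\pr_\zeta=z\pr_z$ extend to commuting derivations of $\K$. They extend
further to $\K'=\K(\zeta)$, with $\pr_i\zeta=0$ and $\pr_\zeta\zeta=1$.

Fix an eigenvalue $\omega\in\K$ of $\Omega$, of multiplicity $e$, and put
$\lambda=\omega-C\zeta$. By \eqref{small} the matrix $\Omega(1)$ is nilpotent, so $\omega$
vanishes at every point of the curve over $z=1$. Our goal is $\pr_i\omega=0$.

If $\pr_\zeta\lambda=0$, then $d\omega=C\,dz/z$. Residues force $C=0$, so $\omega\in\F$ and
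hence $\omega=0$. We may therefore assume $\pr_\zeta\lambda\neq0$, and we set
\[
 g_i=-\frac{\pr_i\omega}{\pr_\zeta\omega-C}\in\K,\qquad
 \nabla_i=\pr_i+g_i\pr_\zeta,\qquad i\in I .
\]
Thus $\nabla_i$ is differentiation at fixed $\lambda$:
\[
 \nabla_i\lambda=0,\qquad\nabla_iz=g_iz .
\]
The commutator $[\nabla_i,\nabla_j]=(\nabla_ig_j-\nabla_jg_i)\pr_\zeta$ annihilates
$\lambda$, so it vanishes. On polynomials over $\K'$ in the variables of positive weight,
let $D_\lambda$ be the total derivative that acts on coefficients by
$\sum_{i\in I}u^i_1\nabla_i$.

The first lemma says that the wave number $\zeta$, at fixed frequency $\lambda$, is a
conserved density of $u_t=K$.

\begin{lemma}\label{cons}
The polynomial $\sum_{i\in I}g_iK^i$ lies in the image of $D_\lambda$.
\end{lemma}

\begin{proof}
On $\K'((s))$ define $\tilde\pr_i=\nabla_i-g_i\pr_s$, where $\nabla_i$ acts on the
coefficients. These derivations commute with each other and with $\pr_s$. The Taylor
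homomorphism
\[
 \tau:\K'\to\K'[[s]],\qquad \tau f=\sum_l\frac{s^l}{l!}\,\pr_\zeta^lf,
\]
satisfies $\tau\pr_\zeta=\pr_s\tau$ and $\tau\pr_i=\tilde\pr_i\tau$. Define $D$,
$\pr_{\bar F}$, $\pr_{\bar G}$ and $\star$ for symbols with coefficients in $\K'((s))$ by
replacing $\pr_i,\pr_\zeta$ with $\tilde\pr_i,\pr_s$. Then \eqref{lin} holds for
$\tau\Phi$ and $\tau\Gamma$.

Let $\res$ be the coefficient of $s^{-1}$. Then $\res\pr_s=0$ and
$\res D=D_\lambda\res$. Integrating by parts $l$ times in both $\pr_s$ and $D$ gives
\[
 \res\tr(\pr_s^lS\,D^lS')\equiv\res\tr(\pr_s^lS'\,D^lS)
 \pmod{\operatorname{Im}D_\lambda}.
\]
So $\res\tr$ sends $\star$-commutators into the image of $D_\lambda$.

Put $T=\tau\Gamma-\lambda$, where $\lambda$ is regarded as a series constant in $s$. It is
annihilated by $\pr_s$ and by all $\tilde\pr_i$, so \eqref{lin} remains true with $T$ in
place of $\tau\Gamma$. The part of $T$ of weight zero is $T_0=\tau\Omega-\omega-Cs$, and
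\[
 \det T_0=\prod_{\omega'}(\tau\omega'-\omega-Cs),
\]
the product being over the eigenvalues of $\Omega$ with multiplicity. The factors with
$\omega'\neq\omega$ are units of $\K'[[s]]$. The other $e$ factors equal
$(\pr_\zeta\lambda)s+O(s^2)$. Hence $\det T_0$ is $s^e$ times a unit, and $T$ is invertible.
Multiplying \eqref{lin} by $T^{-1}$ gives
\[
 T^{-1}\star\pr_{\bar F}T-T^{-1}\star\pr_{\bar G}\tau\Phi
 =[T^{-1}\star\tau\Phi,\,T]_\star .
\]
Apply $\res\tr$ and take the part of weight $n$. The second term on the left does not
contribute, because $m>n$. The first contributes
\[
 \sum_{i\in I}K^i\res\tr(T_0^{-1}\tilde\pr_iT_0)
 =\sum_{i\in I}K^i\res\frac{\tilde\pr_i\det T_0}{\det T_0}
 =-e\sum_{i\in I}g_iK^i ,
\]
since $\tilde\pr_is=-g_i$ and $\tilde\pr_i$ preserves $\K'[[s]]$.
\end{proof}

\begin{lemma}\label{fin}
The elements $\nabla^\alpha g_i$, for all multi-indices $\alpha$ and all $i\in I$, span a
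finite-dimensional space over $\F$.
\end{lemma}

\begin{proof}
Let $\W_p$ be the span of those with $|\alpha|\leqslant p$, and let $\W_{-1}=0$. The Euler
operator $\sum_l(-D_\lambda)^l\,\pr/\pr u^j_l$ annihilates the image of $D_\lambda$. Here
$\pr/\pr u^j_0$ means $\nabla_j$ when $j\in I$.

Take $j$ with $n_j=n-d_j\geqslant0$, and apply this operator to $\sum g_iK^i$. Only the terms
with $l\leqslant n_j$ occur. The term $l=n_j$ contains
\[
 (-1)^{n_j}\sum_{i\in I}a^i_j\Big(\sum_{k\in I}u^k_1\nabla_k\Big)^{n_j}g_i .
\]
Everything else has coefficients in $\W_{n_j-1}$. For the term $l=0$ with $j\in I$, which
contains first derivatives of the $g_i$, this uses $n\geqslant2$. Comparing monomials in the
$u^k_1$, we get $\sum_ia^i_j\nabla^\alpha g_i\in\W_{n_j-1}$ for $|\alpha|=n_j$. Differentiating
$d_j$ more times gives
\[
 \sum_{i\in I}a^i_j\nabla^\alpha g_i\in\W_{n-1},\qquad|\alpha|=n .
\]
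For $d_j>n$ this holds trivially, since then $a^i_j=0$ for $i\in I$. Nondegeneracy now yields
$\W_n=\W_{n-1}$. So $\W_{n-1}$ is stable under all the $\nabla_i$.
\end{proof}

\begin{lemma}\label{zero}
All the $g_i$ vanish.
\end{lemma}

\begin{proof}
Fix $i$ and write $g=g_i$, $\nabla=\nabla_i$. Take a point of the curve with local parameter
$\pi\in\K$, and embed $\K$ in $\F((\pi))$. Let $\pr^\pi$ apply $\pr_i$ to the coefficients of a
Laurent series, and put $\theta=\nabla\pi$. Then
\[
 \nabla=\pr^\pi+\theta\,\frac d{d\pi}.
\]
Indeed, both sides are derivations that agree on $\F(\pi)$, and $\K$ is algebraic over
$\F(\pi)$.

Suppose that $g$ has a pole at this point. If $\ord\theta\geqslant1$, then $\nabla f/f$ is
regular for every $f\neq0$, and in particular $g=\nabla z/z$ is regular. So
$\ord\theta\leqslant0$. In that case $\nabla$ strictly increases the order of every pole. Then
$g,\nabla g,\nabla^2g,\dots$ are linearly independent, contrary to Lemma \ref{fin}. Thus $g$ has
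no poles, and $g\in\F$.

Now take a point over $z=1$. There $\lambda_0=\omega-C\log z$ lies in $\pi\F[[\pi]]$, and it is
nonzero because $\pr_\zeta\omega\neq C$. Since $\nabla\lambda_0=\nabla\omega-Cg=0$, we have
\[
 \theta=-\frac{\pr^\pi\lambda_0}{d\lambda_0/d\pi},\qquad\text{so that}\qquad
 \ord\theta\geqslant1 .
\]
As $z=1+O(\pi)$, the function $g=\nabla z/z$ vanishes at this point. Hence $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemma \ref{zero}, $\pr_i\omega=0$ for every eigenvalue $\omega$ and every $i\in I$. So the
characteristic polynomial of $\Omega$ is independent of the fields, and so is that of
$\zeta^{-m}(\Omega-C\zeta)$. By \eqref{small}, the latter becomes the characteristic polynomial
of $b$ at $\zeta=0$. This proves the claim for generic $y$, and it follows for all $y$ by
continuity.
\end{proof}

\subsection{The case $k=2$}

Consider on the real line the hierarchy \eqref{lax} with $k=2$, for any of the Lax operators in
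Theorem \ref{finite}. Write $u_N=u^N$ with $u>0$. Give $u$ weight $0$ and $u_i$ weight $N-i$ for
$i<N$. Give $\psi_s$ and $\varphi_s$ the weights $1$ and $N$. The flow $t_n$ is then homogeneous
of order $n$.

\begin{corollary}\label{nogo}
Let $2\leqslant n<m$, and if $N\geqslant2$ let neither be a multiple of $N$. Then the flows $t_n$
and $t_m$ have no commuting schemes on any of the fixed time scales $\{\chi(jh)\}$.
\end{corollary}

\begin{proof}
Passing from $x$ to $y$ multiplies a leading matrix by a power of $\chi'$ and conjugates it by a
diagonal matrix, so we may work with $x$. The leading matrix of the flow $t_n$ is its
linearization at $L=u^N\pr_x^N$, with $u$ constant, acting on perturbations proportional to $e^x$.

Take a perturbation $e^x\ell(\pr_x)$ with $\ell$ a polynomial, and put $\Pi_n(p)=(p+1)^n-p^n$.
Since $L^{n/N}$ commutes with $L$, its perturbation has the symbol $u^{n-N}\ell\,\Pi_n/\Pi_N$,
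expanded at $p=\infty$. The linearized flow is therefore
\begin{equation}\label{linflow}
 \ell\mapsto u^n\big(\Pi_n\ell-\Pi_N(\ell\,\Pi_n/\Pi_N)_{\geqslant2}\big)
 =u^n\,\Pi_N\,(\ell\,\Pi_n/\Pi_N)_{<2}.
\end{equation}
For $N=1$ it sends $\ell=p$ to $u^np$. So the row belonging to $u$ is nonzero, and $u^n$ is an
eigenvalue.

Let $N\geqslant2$. The two forms of \eqref{linflow} show that the span of $p^2,\dots,p^N$ is
invariant. Put $\varepsilon=e^{2\pi\sqrt{-1}/N}$ and $p_0=1/(\varepsilon-1)$. Then
\[
 \Pi_N(p_0)=0,\qquad\Pi_n(p_0)=(\varepsilon^n-1)p_0^n\neq0 .
\]
Evaluation at $p_0$ is a left eigenvector on this span, with eigenvalue $u^n\Pi_n(p_0)$.

Also $\Pi_N$, which has degree $N-1$, does not divide $\Pi_n$. Hence for some
$2\leqslant i\leqslant N$ the coefficient of $p^{1-i}$ in $\Pi_n/\Pi_N$ is nonzero. The image of
$\ell=p^i$ then contains $p^N$, so the row belonging to $u$ is nonzero.

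In both cases the flow $t_n$ is nondegenerate. The same computation shows that the leading matrix
of $t_m$ has an eigenvalue that is a nonzero multiple of $u^m$. Theorem \ref{rigid} excludes
commuting schemes.
\end{proof}

\section{Finite-field integrable systems on moving time scales}

\subsection{Difference Harry Dym, $N=2$}

Take $L=u^2\delta^2$. With $c=1$, the constraint \eqref{con} gives $u=\Delta_0x$, that is,
$\mu=\mu_0u$. Write $M=p\delta+q+r\delta^{-1}+\dots$. The coefficient of $\delta$ in $M^3=ML$ is
$v=rE^{-1}(u^2)$. The first three coefficients of $M^2=L$ give
\[
 pEp=u^2,\qquad(E+1)q=-\Delta p,\qquad(E+1)(v/p)=-p\Delta q-q^2 .
\]
The third flow is
\[
 x_{t_3}=v,\qquad u_{t_3}=u\Delta v .
\]
On an interval, or in the continuous limit, $p=u$, $q=-\frac12u_x$ and
$v=\frac14u^2u_{xx}-\frac18uu_x^2$. At fixed $x$ we recover the Harry Dym equation
\[
 u_{t_3}=uv_x-vu_x=\tfrac14u^3u_{xxx}.
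\]

\subsection{A local three-field system, $N=1$}

Take $L=u\delta+q+\delta^{-1}r$. The constraint is $u-\mu q+\mu^2r=c\,\Delta_0x$. We have
$L^2=\xi\delta^2+v\delta+\gamma+\dots$, where
\[
 \xi=uEu,\qquad v=u(\Delta u+q+Eq),\qquad\gamma=u\Delta q+q^2+(1+E^{-1})(ur).
\]
The second flow is
\begin{align*}
 x_{t_2}&=v,\\
 u_{t_2}&=u\Delta v+\mu u\Delta\gamma,\\
 q_{t_2}&=\xi(\Delta^2q+\Delta r)+v\Delta q+(1-E^{-1})(vr)+E^{-1}\Delta E^{-1}(\xi r),\\
 r_{t_2}&=-r\Delta v+\Delta E^{-1}(vr)-(\Delta E^{-1})^2(\xi r).
\end{align*}
By Theorem \ref{main}, it belongs to an infinite hierarchy of local commuting flows. On an
interval it becomes, at fixed $x$,
\[
 u_{t_2}=u^2(u_x+2q)_x,\qquad q_{t_2}=u^2(q_{xx}+r_x)+(u^2r)_x,\qquad r_{t_2}=-(u^2r)_{xx}.
\]
By Corollary \ref{nogo}, no scheme for this system on a fixed lattice commutes with a scheme for
any of its higher flows.

\subsection{The semi-discrete Dym equation}

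If all points are isolated, then $\e$ is invertible in $\G$ and there is a further restriction.
Let $\nu=E^{-1}\mu$ and
\[
 M=\frac{\nu}{\mu+\nu}\,\e+\frac{\mu}{\mu+\nu}\,\e^{-1}.
\]
This is the only operator $\alpha\e+\beta\e^{-1}$ that fixes the functions $1$ and $x$.

For even $n$ the operator $A_n$ contains only even nonnegative powers of $\e$. The commutator
$[A_n,M]$ has order at most one, so it contains only $\e$ and $\e^{-1}$. Moreover
$(M(f)-f)_{t_n}=A_n(M(f)-f)$ for $f=1$ and $f=x$. The even flows therefore preserve this form of
$M$, and they give local commuting equations for the time scale alone.

From $A_2=\alpha E(\alpha)(\e^2-1)$ we find
\[
 x_{t_2}=\frac{\mu\nu}{\mu+\nu},\qquad
 \mu_{t_2}=\frac\mu2\left(\frac{E\mu-\mu}{E\mu+\mu}+\frac{\mu-\nu}{\mu+\nu}\right).
\]
Up to a rescaling of time, this is the semi-discrete Dym equation of \cite{F1,F2}, which was
derived there from motions of discrete curves and from bilinear equations.

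\end{document}
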